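\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\hv}{{h^\vee}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\bb}{{\sf b}}

\title{\bf Boundary states for the elliptic quantum group
$U_{q,p}(\widehat{\g})$ at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct eigenvectors of the boundary transfer matrix $T_B(z)$ of
restricted face models attached to the elliptic quantum group
$U_{q,p}(\widehat{\g})$, for $\g$ of type $A_n,B_n,C_n,D_n,E_6,E_7$ and
for every level $k$. The earlier constructions cover type $A$ at level one
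with diagonal boundary weights. Our boundary weights are elliptic matrices,
labelled by irreducible finite-dimensional modules of the quantum affine
algebra. For each of them we obtain boundary states and excited states,
and we prove the convergence of the series involved. The role of the free
fields is played by invariant vectors of a coideal subalgebra.
\end{abstract}

\section{Introduction}

The vertex operator approach treats a solvable model directly on the
half-infinite lattice \cite{JKKKM}. The transfer matrix is
$T_B(z)=\Phi^*(z^{-1})K(z)\Phi(z)$, where $\Phi(z)$ is a vertex operator,
$\Phi^*(z)$ is its inverse, and $K(z)$ solves the boundary Yang-Baxter
equation. Its eigenvalue problem is the relation
\begin{equation}\label{eigen}
K(z)\Phi(z)|v\rangle=t(z)\,\Phi(z^{-1})|v\rangle ,
\end{equation}
and a solution with $t(z)=1$ is called a boundary state. For elliptic face
models, (\ref{eigen}) was solved by Miwa and Weston \cite{MW} for
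$\widehat{sl_2}$ and by Kojima \cite{K1,K2} for $\widehat{sl_N}$. These
works use level one free fields and the diagonal weights of \cite{BFKZ}.
The extension to other $U_{q,p}(\widehat{\g})$ is proposed at the end of
\cite{K1}. We know of no published solution outside type $A$ or above
level one.

In this paper we solve (\ref{eigen}) for $\g$ of type
$A_n,B_n,C_n,D_n,E_6,E_7$ at every level $k\geq1$. To each irreducible
finite-dimensional module $X$ of $U_q(\widehat{\g})$ that fits the
restriction on the heights, we attach an elliptic solution $K(z)$ of the
boundary Yang-Baxter equation (Theorem \ref{thm:K}). For this $K(z)$ we
construct boundary states (Theorem \ref{thm:B}) and excited states
(Theorem \ref{thm:E}). In the diagonal cases we give $K(z)$, including its
normalization, as an infinite product (Proposition \ref{prop:diag}).
For $\widehat{sl_N}$ and $k=1$ this gives back the weights of \cite{K1}.

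The construction rests on one observation. Following Jimbo, Miwa and Ohta
\cite{JMOh}, the states of the face model form multiplicity spaces in a
tensor product of two integrable modules. With a boundary, they become the
maps from $X$ to this tensor product that commute with a coideal
subalgebra $B$. A boundary state is then the product of a $B$-linear map
into the first factor and the $B$-invariant vector of the second.

Several ideas come from earlier work. The algebra $B$ is one of those of
Letzter and Kolb \cite{Letzter,Kolb}, and coideal symmetry was applied to
the half-infinite XXZ chain in \cite{BB}. Proposition \ref{prop:refl} is
closely related to the tensor K-matrices of Appel and Vlaar \cite{AV}.
Proposition \ref{prop:qKZ} is a boundary q-KZ equation (compare
\cite{JKKMW}), derived by the method of Frenkel and Reshetikhin \cite{FR}.
Stokman \cite{St} obtained elliptic K-matrices as connection matrices, and
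Stokman and Reshetikhin \cite{SR} used intertwiners applied to spherical
vectors for real Lie groups. Coset boundary states in conformal field
theory are treated in \cite{Ishikawa}.

We do not cover $E_8,F_4,G_2$, and we do not prove that the eigenvectors
are complete. The integrals of motion ${\cal G}_m$ of \cite{K1} are not
discussed.

Section 2 recalls the face model. Section 3 studies the subalgebra $B$ and
derives a difference equation. Section 4 introduces the boundary weights,
and section 5 gives the eigenvectors.

\section{Face model for $U_{q,p}(\widehat{\g})$}

In this section we fix notation and recall the vertex operators.

\subsection{Quantum group}

Let $\g$ be of one of the types above, with rank $n$, weight lattice $P$,
fundamental weights $\omega_i$, Weyl vector $\rho$, highest root $\theta$
and dual Coxeter number $\hv$. We take $(\theta|\theta)=2$, and write
$P_+^l$ for the set of dominant weights with $(a|\theta)\leq l$.
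We fix $q$ with $0<|q|<1$ and a value of $\log q$. We take $q$
transcendental, so that results proved over ${\mathbb Q}(q)$ apply. We set
\[
(z;p_1,\dots,p_s)_\infty=\prod_{j_1,\dots,j_s\geq0}
(1-p_1^{j_1}\cdots p_s^{j_s}z),\quad
\Theta_p(z)=(p;p)_\infty(z;p)_\infty(p/z;p)_\infty .
\]

Let $U$ be the untwisted quantum affine algebra with generators $e_i,f_i$
$(0\leq i\leq n)$, $q^\mu$ $(\mu\in P)$ and central $q^{\pm c}$. With
$t_i=q^{\alpha_i}$ $(i\neq0)$ and $t_0=q^cq^{-\theta}$, the coproduct is
\[
\Delta(e_i)=e_i\ot1+t_i\ot e_i,\qquad
\Delta(f_i)=f_i\ot t_i^{-1}+1\ot f_i .
\]
We grade $U$ by $\deg e_0=1$, $\deg f_0=-1$, the other generators having
degree $0$. Let $U_0=U_q(\g)$ be generated by $q^\mu$ and $e_i,f_i$
$(i\neq0)$. Let $U^-$ be generated by all $f_i$, let $U^\leq$ be generated
by $U^-,q^\mu,q^{\pm c}$, and put $U_0^\leq=U_0\cap U^\leq$.

A module has level $l$ if $q^c$ acts as $q^l$. Let $L(a)$ be the
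irreducible $U_0$-module with highest weight $a$. For $a\in P_+^l$, let
$M=M_l(a)$ be the irreducible integrable highest weight module of level
$l$ with finite part $a$. It is graded by energy,
$M=\bigoplus_{\nu\geq0}M^{(\nu)}$, where $e_0$ lowers $\nu$ by one and
$M^{(0)}=L(a)$. We put $\wM=\prod_\nu M^{(\nu)}$. The projection $\pi$ to
$M^{(0)}$ is called the top component.

Finite-dimensional modules are of type 1. For such a module $Y$, let $Y_z$
be the module on which $x$ acts as $z^{\deg x}x$. The duals $Y^*$, ${}^*Y$
are those for which the pairings $Y^*\ot Y\to\C$, $Y\ot{}^*Y\to\C$ are
$U$-linear. We have $Y^{**}\simeq Y_{q^{-2\hv}}$.

A node $i\neq0$ is special if $\alpha_i$ has coefficient $1$ in $\theta$.
We call a $U$-module $E$ {\it $k$-elementary} if it restricts to
$L(k\omega_i)$ on $U_0$, with $i$ special. The Kirillov-Reshetikhin modules
at special nodes are of this kind \cite{Chari}, and the class is closed
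under duals and shifts. The weights of $E$ satisfy
$|(\mu|\theta)|\leq k$, and $L(\theta)$ occurs once in $E\ot E^*$. The
tensor product of two elementary modules is multiplicity free over $U_0$
\cite{Stem}.

\subsection{R-matrix}

Let $Y$ be finite-dimensional and let $Z$ have level $l$. The universal
R-matrix and its inverse give invertible $U$-linear maps
\[
\sigma^\pm_{Y,Z}(w):Y_w\ot Z\longrightarrow Z\ot Y_{q^{\pm l}w},
\]
which are power series in $w^{\pm1}$. We use the following standard facts
\cite{FR}.
\begin{itemize}
\item[(R1)] The coefficient of $w^{\pm\nu}$ is a matrix whose entries are
elements of $U$ of degree $\mp\nu$, independent of $Z$. The maps are
natural in $Y$ and $Z$.
\item[(R2)] $\sigma^\pm_{Y,Z\ot Z'}(w)=
(1\ot\sigma^\pm_{Y,Z'}(q^{\pm l}w))(\sigma^\pm_{Y,Z}(w)\ot1)$ and
$\sigma^\pm_{Y\ot Y',Z}=(\sigma^\pm_{Y,Z}\ot1)(1\ot\sigma^\pm_{Y',Z})$.
\item[(R3)] The constant terms $\sigma_0^\pm$ are the two braidings of
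$U_0$-modules. On the components $L(b)$ of $L(a)\ot L(a')$, the map
$(\sigma_0^-)^{-1}\sigma_0^+$ is the scalar $q^{C(a)+C(a')-C(b)}$, where
$C(a)=(a|a+2\rho)$.
\item[(R4)] If $Z$ is finite-dimensional, then
$\sigma^\pm_{Y,Z_y}(w)=\sigma^\pm_{Y,Z}(w/y)$. This series converges near
$w^{\pm1}=0$ and extends to a meromorphic function of $w^{\pm1}\in\C$
\cite{KS,EM}. If $Y,Z$ are irreducible, then $\sigma^+$ and $\sigma^-$
are scalar multiples of one rational matrix.
\end{itemize}
For elementary $E$, the $U_0$-invariants of $E^*\ot E$ form a line. We
define $\varphi(x)$ by $\sigma^+_{E^*,E}(x)=\varphi(x)\sigma_0^+$ on this
line, so $\varphi(0)=1$. The transpose of $\sigma^+_{E^*,E}$ is
$\sigma^+_{E^{**},E^*}$. Hence $E$ and all its iterated duals have the same
$\varphi$. With $p_l=q^{2(l+\hv)}$ we define the meromorphic functions
\begin{equation}\label{gs}
g(x)=\prod_{j\geq1}\frac{\varphi(q^{(4j-2)\hv}x)}{\varphi(q^{4j\hv}x)},
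\qquad
s_l(z)=\prod_{j\geq1}g(p_l^{\,j}z^{-2}).
\end{equation}
They satisfy
\begin{equation}\label{gs2}
g(x)g(q^{2\hv}x)=\varphi(q^{2\hv}x),\qquad
s_l(p_lz)=g(p_l^{-1}z^{-2})\,g(z^{-2})\,s_l(z).
\end{equation}

\subsection{Vertex operator}

Let $V,E$ be $k$-elementary. Vertex operators of type I and type II are
$U$-linear maps
\[
\phi(z):M_l(a)\to\wM_l(b)\ot V_z,\qquad
\psi(z):E_z\ot M_l(a)\to\wM_l(b),
\]
whose components from energy $\nu$ to energy $\nu'$ are constant maps times
$z^{\nu'-\nu}$. Duality and $\sigma^+$ give a bijection between the two
types. Such an intertwiner is determined by its component from top to top.
By \cite{DJO}, the type I operators correspond to the vectors $v\in V$ of
weight $a-b$ with $e_i^{b_i+1}v=0$ for $0\leq i\leq n$, where $b_i$ are the
affine Dynkin labels of $b$ at level $l$. If $(a|\theta)\leq l-k$, the
condition for $i=0$ holds for reasons of weight. In that case every element
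of $\Hom_{U_0}(L(a),L(b)\ot V)$ comes from a vertex operator. Matrix
elements of a product of two vertex operators are meromorphic in the ratio
of the spectral parameters \cite{FR}. Exchange relations are understood in
this sense.

We call $0$ and the weights $k\omega_i$, with $i$ special, the special
weights.

\begin{lem}\label{lem:perfect}
Let $\eta$ be a special weight. Up to a scalar there is exactly one nonzero
operator $\phi_k(z):M_k(\eta)\to\wM_k(\eta')\ot V_z$ and exactly one
nonzero operator $\psi_k(\zeta):E_\zeta\ot M_k(\eta)\to\wM_k(\eta'')$.
The weights $\eta',\eta''$ are special. On $E_\zeta\ot M_k(\eta)$ we have
\begin{equation}\label{tau}
\phi_k(z)\psi_k(\zeta)=\tau_\eta(\zeta/z)\,\psi_k(\zeta)\phi_k(z)
\end{equation}
for a nonzero meromorphic function $\tau_\eta$.
\end{lem}

\begin{proof}
The rotations of the affine Dynkin diagram form an abelian group that
permutes the special weights simply transitively. They act on level zero
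weights as elements of the Weyl group, so they preserve the characters of
elementary modules. Hence we may assume $\eta=0$. Existence and uniqueness
then follow from the criterion above, with $L(\eta')\simeq V^*$ and
$L(\eta'')\simeq E$. The maps $\eta\mapsto\eta'$ and $\eta\mapsto\eta''$
are rotations, so they commute. Thus both products in (\ref{tau}) have the
same target $\wM_k(\eta''')\ot V_z$, and both have a nonzero leading term.
They are determined by elements of $\Hom_{U_0}(E,L(\eta''')\ot V)$, a space
of dimension at most one.
\end{proof}

We now fix integers $m>k\geq1$ and a $k$-elementary module $V$, and we put
\[
r=m+\hv,\qquad p=p_m=q^{2r}.
\]
The heights of the face model are the elements of $P_+^m$. Let $I_{b,a}$ be
the space of type I operators $M_m(a)\to\wM_m(b)\ot V_z$, with basis
$\phi_\alpha$. Put $\check R=\sigma^+_{V,V}$. The Boltzmann weights are, up
to a scalar factor, the matrices $W$ on $\bigoplus_bI_{c,b}\ot I_{b,a}$ in
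the connection formula \cite{FR,DJO}
\begin{equation}\label{W}
\check R(z_2/z_1)\,\phi_\beta(z_2)\phi_\alpha(z_1)
=\sum_{\alpha',\beta'}\phi_{\beta'}(z_1)\phi_{\alpha'}(z_2)\,
W(z_2/z_1)^{\beta'\alpha'}_{\beta\alpha}.
\end{equation}
For the vector representation they are the weights of \cite{JMO}, up to
gauge. Their relation to the elliptic quantum group is given in
\cite{Konno}.

For $\xi\in P_+^{m-k}$ and a special weight $\eta$, we decompose
\begin{equation}\label{coset}
M_{m-k}(\xi)\ot M_k(\eta)=\bigoplus_{a\in P_+^m}
\Omega^a_{\xi,\eta}\ot M_m(a).
\end{equation}
The graded space $\Omega^a_{\xi,\eta}$ is the space of states of the half
line with height $a$ at the end and condition $(\xi,\eta)$ at infinity
\cite{DJO,JMOh}. The vertex operators
$\Phi_\alpha(z):\Omega^a_{\xi,\eta}\to\widehat\Omega^b_{\xi,\eta'}$ of the
face model are defined by
\begin{equation}\label{Phi}
1\ot\phi_k(z)=\sum_{a,b,\alpha}\Phi_\alpha(z)\ot\phi_\alpha(z).
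\end{equation}

\section{Coideal subalgebra}

In this section we study vertex operators applied to $B$-linear maps.

\subsection{Invariant vector}

We use the algebra of \cite{Kolb} for the admissible pair with black nodes
$1,\dots,n$ and diagram involution $-w_0$. We transport it by the Chevalley
involution and adjoin the $q^\mu$. The resulting algebra $B$ is generated
by $U_0$ and one element $\bb=e_0+y$. Here $y\in U^\leq$ has degree $-1$
and is a nonzero multiple of $T(f_0)t_0$, where $T$ is a Lusztig
automorphism for $w_0$. By \cite[\S5 and Propositions 6.1, 6.2]{Kolb}:
\begin{itemize}
\item[(B1)] $\Delta(B)\subset U\ot B$.
\item[(B2)] $\bb$ has weight $-\theta$ and commutes with $f_1,\dots,f_n$.
\item[(B3)] Some set of monomials in $\bb,e_1,\dots,e_n$ is a basis both of
the left $U^\leq$-module $U$ and of the left $U_0^\leq$-module $B$. Thus
$U=U^\leq\ot_{U_0^\leq}B$.
\end{itemize}
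By (B1), a $U$-linear map tensored with a $B$-linear map, in this order, is
$B$-linear. Let $B_+$ be the kernel of the counit on $B$. A vector is
invariant if $B_+$ kills it. For a finite-dimensional $U$-module $X$, the
$B$-linear maps $X\to Z$ correspond to the invariant vectors of
${}^*X\ot Z$.

\begin{lem}\label{lem:gamma}
For elementary $E$ there is $\gamma_E\neq0$ such that $\bb$ acts on $E_z$
as $(z+\gamma_E/z)e_0$. Hence $E_z=E_{\gamma_E/z}$ as $B$-modules. Moreover
$\gamma_{E^*}=q^{2\hv}\gamma_E$.
\end{lem}

\begin{proof}
By (B2), $e_0$ and $y$ act on $E$ as lowest weight vectors of weight
$-\theta$ for the adjoint action of $U_0$. Both are nonzero, since $T$ is a
conjugation on $E$. As $L(\theta)$ occurs once in $E\ot E^*$, they are
proportional.

Put $\gamma'=\gamma_{E^*}$. The canonical vector of $E_w\ot E^*_w$ is
invariant, and this $B$-module equals $E_w\ot E^*_{\gamma'/w}$. Applying
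$\sigma^+$ for generic $w$ gives a nonzero invariant vector of
$E^*_{\gamma'/w}\ot E_w$. This is a nonzero $B$-linear map $E_x\to E_w$
with $x=q^{-2\hv}\gamma'/w$, and it is a scalar by Schur's lemma for $U_0$.
So $x+\gamma_E/x=w+\gamma_E/w$ for generic $w$, which gives
$\gamma'=q^{2\hv}\gamma_E$.
\end{proof}

We shift $V$ once and for all so that $\gamma_V=1$.

\begin{lem}\label{lem:top}
Let $X,Y$ be finite-dimensional $U$-modules and $M=M_l(a)$.

{\rm (i)} A $B$-linear map $F:X\to\wM\ot Y$ is determined by $\pi F$. Each
component of $F$ is a linear function of $\pi F$, with coefficients
polynomial in the matrices by which $B$ acts on $X$ and $Y$. This remains
true after any extension of scalars.

{\rm (ii)} If all weights of $X$ satisfy $(\mu|\theta)\leq l$, then
$\pi:\Hom_B(X,\wM)\to\Hom_{U_0}(X,L(a))$ is bijective.
\end{lem}

\begin{proof}
(i) We have $\Delta(\bb)=e_0\ot1+\sum x_j\ot b_j$ with $b_j\in B$ and
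$\deg x_j\leq0$. So $F\bb=\Delta(\bb)F$ expresses $(e_0\ot1)F^{(\nu+1)}$
through $F^{(\nu)}$ and $F^{(\nu-1)}$. It remains to see that $e_0\ot1$ is
injective on $U_0$-linear maps $G:X\to M^{(\nu+1)}\ot Y$. Let $S$ be the
smallest subspace with $G(X)\subset S\ot Y$. It is $U_0$-stable. If $e_0$
kills $S\neq0$, a $U_0$-highest vector of $S$ is a singular vector of
positive energy. This contradicts the irreducibility of $M$.

(ii) For an affine weight $\lambda$ with finite part $\bar\lambda$, put
$D(\lambda)=\Hom_{U^\leq}(U,\C_\lambda)$, the full dual of a Verma module.
By (B3) and Frobenius reciprocity,
$\Hom_B(X,D(\lambda))=\Hom_{U_0^\leq}(X,\C_{\bar\lambda})$. This space is
$\Hom_{U_0}(X,L(\bar\lambda))$ if $\bar\lambda$ is dominant, and $0$
otherwise. Let $\lambda$ be the highest weight of $M$ and
$\lambda_i=\lambda-(\langle\alpha_i^\vee,\lambda\rangle+1)\alpha_i$.
The standard presentation of $M$ gives the exact sequence
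\[
0\to\wM\to D(\lambda)\to\textstyle\bigoplus_{i=0}^nD(\lambda_i).
\]
For $i\neq0$ the weight $\bar\lambda_i$ is not dominant, and
$(\bar\lambda_0|\theta)\geq l+2$. So $\Hom_B(X,D(\lambda_i))=0$ for all
$i$, and the claim follows.
\end{proof}

In particular $\wM_l(0)$ has a unique invariant vector $j_l$ whose top
component is the highest weight vector.

\begin{lem}\label{lem:univ}
If $x\in U$ kills $j_l$ for all large $l$, then $x\in UB_+$.
\end{lem}

\begin{proof}
Let ${\cal N}$ be a graded complement of $\sum_{i\neq0}U^-f_i$ in $U^-$. By
(B3), $x$ is congruent modulo $UB_+$ to some
$x'\in{\cal N}\ot\C[q^{\pm c}]$. Suppose $x'\neq0$, and let $x''$ be its
component of highest degree $-\nu$. For large $l$, the element $x''$
specializes at $q^c=q^l$ to a nonzero element of ${\cal N}$. The
annihilator in $U^-$ of the highest weight vector of $M_l(0)$ is
$\sum_{i\neq0}U^-f_i+U^-f_0^{l+1}$. So for large $l$ the vector
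$xj_l=x'j_l$ has a nonzero component of energy $\nu$, a contradiction.
\end{proof}

\subsection{Reflection relation}

Let $E$ be elementary and $\gamma=\gamma_E$. For a module $Z$ of level $l$
we set
\[
\KK_Z(w)=\sigma^-_{E,Z}(w)^{-1}\sigma^+_{E,Z}(\gamma/w),\qquad
\kappa_l(w)=\frac{g(\gamma w^{-2})}{g(q^{2l}\gamma w^{-2})} .
\]
Both are power series in $w^{-1}$.

\begin{prop}\label{prop:refl}
Let $X$ be a finite-dimensional $U$-module and $F:X\to Z$ a $B$-linear map.
Then
\begin{equation}\label{refl}
\sigma^-_{E,Z}(w)(1\ot F)\,\KK_X(w)
=\kappa_l(w)\,\sigma^+_{E,Z}(\gamma/w)(1\ot F).
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: $X=\C$, $Z=\wM_l(0)$, $F=j_l$.}
By Lemma \ref{lem:gamma}, both $\sigma^-_{E,Z}(w)(1\ot j_l)$ and
$\sigma^+_{E,Z}(\gamma/w)(1\ot j_l)$ are $B$-linear maps
$E_w\to Z\ot E_{q^{-l}w}$ over $\C((w^{-1}))$. Their top components are
$U_0$-endomorphisms of $E$, hence scalars. The second scalar is $1$ by
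(R1). Call the first $\kappa^E(w)\in1+w^{-1}\C[[w^{-1}]]$. By Lemma
\ref{lem:top}(i), (\ref{refl}) holds with $\kappa^E$ in place of
$\kappa_l$.

To find $\kappa^E$, put $E'=E^*$ and $\gamma'=q^{2\hv}\gamma$. Let
$e\in E\ot E'$ be the canonical vector, and define $e'\in E'\ot E$ by
$\sigma_0^+e'=e$. By naturality and (R2),
\[
j_l\ot e=(\sigma^-_{E,Z}(w)\ot1)(1\ot\sigma^-_{E',Z}(w))(e\ot j_l).
\]
We replace $\sigma^-_{E',Z}(w)$ by
$\kappa^{E'}(w)\sigma^+_{E',Z}(\gamma'/w)$, and we use
$\varphi(\gamma'w^{-2})e=\sigma^+_{E',E_w}(\gamma'/w)e'$. By (R2) and
naturality again,
\begin{align*}
\varphi(\gamma'w^{-2})\,j_l\ot e
&=\kappa^{E'}(w)\,(\sigma^-_{E,Z}(w)\ot1)\,
\sigma^+_{E',E_w\ot Z}(\gamma'/w)(e'\ot j_l)\\
&=\kappa^{E'}(w)\,\sigma^+_{E',Z\ot E_{q^{-l}w}}(\gamma'/w)\,
(1\ot\sigma^-_{E,Z}(w))(e'\ot j_l).
\end{align*}
Taking top components gives
\[
\varphi(\gamma'w^{-2})
=\kappa^{E}(w)\kappa^{E'}(w)\,\varphi(q^{2l}\gamma'w^{-2}).
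\]
By (\ref{gs2}), the functions $\kappa_l$ of $E$ and of $E'$ satisfy the
same relation. So the ratios $u^E=\kappa^E/\kappa_l$ satisfy
$u^Eu^{E^*}=1$, and hence $u^{E^{**}}=u^E$. On the other hand
$u^{E^{**}}(w)=u^E(q^{-2\hv}w)$. Therefore $u^E=1$.

{\it Step 2: $X=\C$, any $Z$.}
By (R1), the entries of the coefficients of
\[
g(q^{2c}\gamma w^{-2})\,\sigma^-_{E,Z}(w)
-g(\gamma w^{-2})\,\sigma^+_{E,Z}(\gamma/w)
\]
are elements of $U$ independent of $Z$. They kill every $j_l$ by Step 1. By
Lemma \ref{lem:univ} they kill every invariant vector of every module.

{\it Step 3: any $X$.}
Let $v\in Z'={}^*X\ot Z$ be the invariant vector corresponding to $F$. Step
2 says that $\KK_{Z'}(1\ot v)=\kappa_l^{-1}(1\ot v)$. By (R2),
\[
\KK_{X\ot Z'}(w)=(\sigma^-_{E,X}(w)^{-1}\ot1)(1\ot\KK_{Z'}(w))
(\sigma^+_{E,X}(\gamma/w)\ot1),
\]
so $\KK_{X\ot Z'}(1\ot1\ot v)=\kappa_l^{-1}\KK_X\ot v$. We apply the
$U$-linear contraction $X\ot Z'\to Z$. This gives
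$\KK_Z(1\ot F)=\kappa_l^{-1}(1\ot F)\KK_X$, which is (\ref{refl}).
\end{proof}

\subsection{Difference equation}

Here we take $E={}^*V$, so that $\gamma=q^{-2\hv}$. We have the $U$-linear
pairings $\ev:V_z\ot E_z\to\C$ and $\ev':E_z\ot V_{q^{2\hv}z}\to\C$. For
$H:X\to L(b)\ot V\ot Y$ we define
\[
H^\flat=(\ev'\ot1)\big(1\ot(\sigma_0^+)^{-1}H\big):
E\ot X\longrightarrow L(b)\ot Y .
\]
The correspondence $H\mapsto H^\flat$ is a linear isomorphism.

\begin{prop}\label{prop:qKZ}
Let $\phi(z):M_l(a)\to\wM_l(b)\ot V_z$ be a vertex operator, and let
$F:X\to\wM_l(a)\ot Y$ be $B$-linear, with $X,Y$ finite-dimensional
$U$-modules. The power series $H(z)=\pi\phi(z)F$ in $z^{-1}$ satisfies
\begin{equation}\label{qKZ}
H(p_lz)^\flat=d\,\kappa_l(q^lz)\;\ev\,\KK_Y(z)\,
\sigma^+_{E,V}(\gamma z^{-2})\,\sigma_0^+\,(1\ot H(z))\,\KK_X(q^lz)^{-1}.
\end{equation}
Here $\sigma_0^+$ acts on $E\ot L(b)$, and $\KK_Y$ acts on $E\ot Y$. For
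$Y=\C$ this reads
\begin{equation}\label{qKZ2}
H(p_lz)^\flat=d'\,\frac{s_l(p_lz)}{s_l(z)}\,H(z)^\flat\,\KK_X(q^lz)^{-1}.
\end{equation}
The constants $d,d'$ are nonzero and depend only on $a,b$.
\end{prop}

\begin{proof}
Put $M=M_l(a)$ and $M'=M_l(b)$. Consider the two type II operators
$E_{q^lz}\ot M\to\wM'$ given by
\begin{align*}
\psi_1&=(1\ot\ev)(\phi(z)\ot1)\,\sigma^-_{E,M}(q^lz),\\
\psi_2&=(\ev'\ot1)\big(1\ot\sigma^+_{V,M'}(q^{-l}p_lz)^{-1}\phi(p_lz)\big).
\end{align*}
They are well defined by (R1). By Schur's lemma, $\ev\,\sigma_0^\pm$ are
nonzero multiples of $\ev'$. By (R2), on $E\ot L(b)\ot V$ we have
\begin{equation}\label{slide}
(1\ot\ev')(\sigma_0^\pm\ot1)=(\ev'\ot1)\big(1\ot(\sigma_0^\pm)^{-1}\big).
\end{equation}
Let $\phi_0$ be the top to top component of $\phi$. By naturality and
(\ref{slide}), the top to top component of $\psi_1$ is a nonzero multiple
of $(\ev'\ot1)(1\ot(\sigma_0^-)^{-1}\phi_0)$. That of $\psi_2$ is the same
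expression with $\sigma_0^+$. By (R3) they are proportional, so
$\psi_2=d\,\psi_1$.

We apply both sides to $1\ot F$ and take top components. The left side
gives $H(p_lz)^\flat$. On the right side, (\ref{refl}) for $Z=\wM\ot Y$ and
(R2) give
\[
\sigma^-_{E,M}(q^lz)(1\ot F)=\kappa_l(q^lz)\,\KK_Y(z)\,
\sigma^+_{E,M}(\gamma q^{-l}z^{-1})(1\ot F)\,\KK_X(q^lz)^{-1}.
\]
Naturality and (R2) give
\[
\phi(z)\,\sigma^+_{E,M}(\gamma q^{-l}z^{-1})
=\sigma^+_{E,V}(\gamma z^{-2})\,
\sigma^+_{E,M'}(\gamma q^{-l}z^{-1})(1\ot\phi(z)).
\]
On top components $\sigma^+_{E,M'}$ reduces to $\sigma_0^+$. Only
nonpositive powers of $z$ occur there, so all the products are defined.
This proves (\ref{qKZ}).

Now let $Y=\C$. Since $V^*\simeq E_\gamma$, the map
$\ev\,\sigma^+_{E,V}(\gamma z^{-2})$ is a constant multiple of
$\varphi(z^{-2})\ev'$. By (\ref{gs2}),
\[
\kappa_l(q^lz)\varphi(z^{-2})=g(p_l^{-1}z^{-2})g(z^{-2})
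=s_l(p_lz)/s_l(z).
\]
Together with (\ref{slide}) this gives (\ref{qKZ2}).
\end{proof}

For $F=j_k$ and $\phi=\phi_k$ we have $H(\infty)\neq0$, and (\ref{qKZ2})
gives $H(z)=s_k(z)H(\infty)$. Since $V_z=V_{1/z}$ as $B$-modules, Lemma
\ref{lem:top}(i) yields
\begin{equation}\label{vac}
s_k(z)^{-1}\phi_k(z)j_k=s_k(z^{-1})^{-1}\phi_k(z^{-1})j_k ,
\end{equation}
and the components of both sides are Laurent polynomials.

\begin{prop}\label{prop:conv}
Let $F:X\to\wM\ot Y$ be $B$-linear. Apply to $F$ successively $N$ vertex
operators of either type, with parameters $z_1,\dots,z_N$. Put
$x_1=1/z_1$ and $x_j=z_{j-1}/z_j$ for $j\geq2$.

{\rm (i)} The top component of the result is a power series in
$x_1,\dots,x_N$. It converges near $0$ and extends meromorphically to
$\C^N$. The other components are linear functions of it, with Laurent
polynomial coefficients.

{\rm (ii)} An exchange relation between two adjacent operators remains
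valid in the continued product. So does a relation between $z_1$ and
$z_1^{-1}$ for the first operator applied to $F$.
\end{prop}

\begin{proof}
(i) The exponent of $x_j$ is the energy entering the $j$-th operator, so we
have a power series. The last claim is Lemma \ref{lem:top}(i). We prove
convergence by induction on $N$. Every type II operator has the form
$\psi_2$ above, and its top component is then a shifted $H^\flat$. So we
may assume that the last operator has type I. We may also shift its module
so that $\gamma_V=1$.

The first $N-1$ operators give a $B$-linear map of the same form as $F$,
with more tensor factors in $X$ and $Y$. Put $x=x_N$ and
$x'=(x_1,\dots,x_{N-1})$, and write the top component as
$H=\sum_\nu H_\nu(x')x^\nu$. By induction each $H_\nu$ is meromorphic, and
holomorphic at $0$. Equation (\ref{qKZ}) takes the form
\[
H(x',x/p_l)=A(x',x)H(x',x).
\]
The matrix $A$ depends meromorphically on $1/z_N$, $z_j/z_N$ and
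$1/(z_jz_N)$ $(j<N)$, and is regular where these vanish. They are all
monomials divisible by $x$. Hence $A=\sum_jA_j(x')x^j$ with $A_0$ constant,
and $\|A_j\|\leq c_1R^j$ for $x'$ in a given compact set. We have
\[
(p_l^{-\nu}-A_0)H_\nu=\textstyle\sum_{j\geq1}A_jH_{\nu-j},
\]
and $\|(p_l^{-\nu}-A_0)^{-1}\|\leq1/c_1$ for $\nu>\nu_0$. Multiply $H$ by
an entire function of $x'$ that is nonzero at $0$ and clears the poles of
$H_0,\dots,H_{\nu_0}$. The recursion then gives
$\|H_\nu\|\leq c_2(2R)^\nu$. So the series converges for small $x$, and the
difference equation continues it to all $x$.

(ii) The function is holomorphic at the origin. So for generic fixed $x_i$
it is holomorphic near the point where $x_j=0$ for all $j\neq i$. Its
Taylor coefficients in these $x_j$ are meromorphic in $x_i$. For $i>1$ they
are finite combinations of matrix elements of the product of operators
$i-1$ and $i$. For $i=1$ they are finite combinations of components of the
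first operator applied to $F$. The substitutions
$z_{i-1}\leftrightarrow z_i$ and $z_1\to z_1^{-1}$ invert $x_i$ and
multiply the other $x_j$ by powers of $x_i$. So the relation can be checked
on each Taylor coefficient, where it holds by assumption.
\end{proof}

\section{Boundary transfer matrix}

In this section we define the boundary weights and compute them in the
diagonal cases. We fix an irreducible finite-dimensional $U$-module $X$
whose weights satisfy
\begin{equation}\label{small}
(\mu|\theta)\leq m-k .
\end{equation}
Its spectral parameter is a free continuous parameter of the boundary.

\subsection{Boundary Boltzmann weight}

We set
\[
X^a=\Hom_B(X,\wM_m(a))\simeq\Hom_{U_0}(X,L(a)),\qquad
{\cal P}_b=\bigoplus_aI_{b,a}\ot X^a .
\]
The heights allowed on the boundary are the $a$ with $X^a\neq0$. We define
\[
J_b(z):{\cal P}_b\to\Hom_{U_0}(X,L(b)\ot V),\qquad
\phi\ot F\mapsto\pi\phi(z)F .
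\]
By (\ref{small}), $I_{b,a}\simeq\Hom_{U_0}(L(a),L(b)\ot V)$ whenever
$X^a\neq0$. Hence $J_b(\infty)$ is an isomorphism. By Proposition
\ref{prop:conv}, $J_b(z)$ and its inverse are meromorphic. We define the
boundary weight, with interior height $b$, by
\begin{equation}\label{K}
K_b(z)=\frac{s_k(z^{-1})}{s_k(z)}\,J_b(z^{-1})^{-1}J_b(z)
\in{\rm End}({\cal P}_b).
\end{equation}
Its blocks are indexed by pairs of boundary heights. We write $K(z)$ for
the direct sum over $b$. Clearly $K(z)K(z^{-1})=1$.

\begin{thm}\label{thm:K}
{\rm (i)} The weight is elliptic: $K(pz)$ is a scalar function times
$DK(z)D$, where $D$ is a constant diagonal matrix.

{\rm (ii)} On $\bigoplus_{a,b}I_{c,b}\ot I_{b,a}\ot X^a$ the boundary
Yang-Baxter equation holds:
\[
W(z_2/z_1)K(z_2)W(z_1z_2)K(z_1)=K(z_1)W(z_1z_2)K(z_2)W(z_2/z_1).
\]
\end{thm}

\begin{proof}
(i) Put $\chi(z)=s_m(z)^{-1}J_b(z)^\flat$. By (\ref{qKZ2}),
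$\chi(pz)=A(z)\chi(z)D$. Here $D$ collects the constants $d'$, and $A(z)$
is right multiplication by $\KK_X(q^mz)^{-1}$. By (R4),
$\KK_X(w)\KK_X(\gamma/w)$ is a scalar. Since $q^m/(pz)=\gamma/(q^mz)$, the
product $A(1/(pz))A(z)$ is a scalar too. The claim follows from
\[
\chi(1/(pz))^{-1}\chi(pz)=D\,\chi(1/z)^{-1}A(1/(pz))A(z)\,\chi(z)\,D .
\]

(ii) Scalar factors cancel, so we may replace $K$ by
$\bar K(z)=J(z^{-1})^{-1}J(z)$. For $v\in{\cal P}_b$, let
$\Gamma(z)v:X\to\wM_m(b)\ot V_z$ be the linear extension of
$\phi\ot F\mapsto\phi(z)F$. The maps $\Gamma(z)v$ and
$\Gamma(z^{-1})\bar K(z)v$ are $B$-linear with the same top component. By
Lemma \ref{lem:top}(i) they are equal. Define $J(z_2,z_1)$ by
$\phi'\ot\phi\ot F\mapsto\pi\phi'(z_2)\phi(z_1)F$. By (\ref{W}) and
Proposition \ref{prop:conv}(ii),
\[
J(z_2,z_1)=J(z_2,z_1^{-1})\bar K(z_1),\qquad
\check R(z_2/z_1)J(z_2,z_1)=J(z_1,z_2)W(z_2/z_1).
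\]
We pass from $(z_2,z_1)$ to $(z_2^{-1},z_1^{-1})$ by alternating these two
moves, in the two possible orders. With $J=J(z_2,z_1)$ and
$J'=J(z_2^{-1},z_1^{-1})$ we get
\begin{align*}
\check R(z_2/z_1)\check R(z_1z_2)J
&=J'\,W(z_2/z_1)\bar K(z_2)W(z_1z_2)\bar K(z_1),\\
\check R(z_1z_2)\check R(z_2/z_1)J
&=J'\,\bar K(z_1)W(z_1z_2)\bar K(z_2)W(z_2/z_1).
\end{align*}
The left sides agree, because $V\ot V$ is multiplicity free over $U_0$. At
$x_1=x_2=0$ the map $J$ is the composition of $U_0$-linear maps, which is
injective. So $J'$ is injective for generic parameters.
\end{proof}

The space of states of the model with boundary is
\[
{\cal H}_{\xi,\eta}=\bigoplus_a\widehat\Omega^a_{\xi,\eta}\ot X^a .
\]
For $|v\rangle\in{\cal H}_{\xi,\eta}$, the vector
$\Phi(z)|v\rangle=\sum_\alpha\Phi_\alpha(z)|v\rangle\ot\phi_\alpha$ has
components in $\bigoplus_b\widehat\Omega^b_{\xi,\eta'}\ot{\cal P}_b$ that
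are Laurent series in $z^{-1}$. We say that $|v\rangle\neq0$ is an
eigenvector of $T_B(z)$ with eigenvalue $t(z)$ if these series converge for
large $|z|$, extend meromorphically to $\C^\times$, and satisfy
(\ref{eigen}). This is the form in which the problem is solved in
\cite{JKKKM,MW} and \cite[Proposition 4.1]{K2}. As in \cite{K2}, Theorem
\ref{thm:K}(ii) gives $[T_B(z_1),T_B(z_2)]=0$ by a formal computation,
which we do not need.

\subsection{Diagonal weights}

Let $E={}^*V$. Suppose that $X$ restricts to $L(a)$ on $U_0$ and that
$E\ot L(a)$ is multiplicity free. This holds for $X=\C$ and for every
elementary $X$. In type $A$, with $E$ the $k$-th symmetric power, it holds
for evaluation modules of arbitrary highest weight $a$. Each $K_b$ is then
a scalar. We define $R_b^\pm$ by
$\sigma^\pm_{E,X}(w)=R_b^\pm(w^{\pm1})\sigma_0^\pm$ on
$L(b)\subset E\ot X$.

\begin{prop}\label{prop:diag}
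We have $K_b(z)=h_b(z^{-1})/h_b(z)$, where
\begin{equation}\label{hb}
h_b(z)=\frac{s_k(z)}{s_m(z)}\prod_{j\geq1}
\frac{R_b^+(p^{j-1}q^m/z)}{R_b^-(p^jq^{-m}/z)} .
\end{equation}
Write the rational function $R_b^+/R_{b'}^+$ as
$\prod_i(1-\beta_ix)^{\varepsilon_i}$. Then
\begin{equation}\label{theta}
\frac{K_b(z)}{K_{b'}(z)}=\prod_i
\left(\frac{\Theta_p(q^m\beta_iz)}{\Theta_p(q^m\beta_i/z)}
\right)^{\varepsilon_i}.
\end{equation}
\end{prop}

\begin{proof}
On $L(b)$ we have $\KK_X(w)=\KK_X(\infty)R_b^+(\gamma/w)/R_b^-(1/w)$. So
(\ref{qKZ2}) is a scalar equation, and its constant is fixed by
$J_b(\infty)\neq0$. Iterating it gives
$J_b(z)=J_b(\infty)s_k(z)/h_b(z)$, and the first claim follows from
(\ref{K}). By (R4), the ratio $R_b^-/R_{b'}^-$ at $1/w$ is a constant
multiple of $R_b^+/R_{b'}^+$ at $w$. It equals $1$ at $w=\infty$, so
$R_b^-/R_{b'}^-=\prod_i(1-x/\beta_i)^{\varepsilon_i}$. Hence
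\[
\frac{h_b(z)}{h_{b'}(z)}=\prod_i\left(
\frac{(q^m\beta_i/z;p)_\infty}{(p/(q^m\beta_iz);p)_\infty}
\right)^{\varepsilon_i},
\]
which gives (\ref{theta}).
\end{proof}

We give three examples with $k=1$.

{\it Type $A_n$.} Let $E$ be the vector representation, with weights
$\bar\epsilon_\mu$, and put $a_\mu=(a+\rho|\bar\epsilon_\mu)$. For an
evaluation module $X$, Jimbo's formula \cite{J1} says that
$\sigma^+_{E,X}(x)$ is proportional to
$\sigma_0^+-{\rm const}\cdot x\,\sigma_0^-$. By (R3), $R_b^+(x)$ for
$b=a+\bar\epsilon_\mu$ is proportional to $1-\beta q^{2a_\mu}x$, where
$\beta\in\C^\times$ is arbitrary. Put $q^m\beta=q^{-2(c+a_1)}$ with a
parameter $c$, and put $z=q^{-2u}$. With
$[u]=q^{u^2/r-u}\Theta_p(q^{2u})$, formula (\ref{theta}) gives
\[
z^{2a_\mu/r}K_{a+\bar\epsilon_\mu}(z)\ \propto\
\frac{[a_1-a_\mu+c+u]}{[a_1-a_\mu+c-u]} .
\]
These are the weights of \cite{BFKZ,K1}. The power of $z$ comes from the
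conformal weights, which we left out of the vertex operators.

{\it Types $D_n,E_6,E_7$.} Let $E$ be the vector representation or a
minuscule one of dimension $27$ or $56$, and let $X$ be a shift of $E$. Let
$b_0,b_1,\dots$ be the highest weights of $E\ot E$ in decreasing order. By
\cite{J2,ZGB},
$R^+_{b_j}/R^+_{b_{j-1}}=(1-q^{-d_j}\beta x)/(1-q^{d_j}\beta x)$, where the
sequence $(d_j)$ is $(2,2n-2)$, $(2,8)$ and $(2,10,18)$ respectively. Thus
\[
\frac{K_{b_j}(z)}{K_{b_{j-1}}(z)}=
\frac{\Theta_p(q^{m-d_j}\beta z)\,\Theta_p(q^{m+d_j}\beta/z)}
{\Theta_p(q^{m-d_j}\beta/z)\,\Theta_p(q^{m+d_j}\beta z)} .
\]

{\it Normalization.} Let $X=\C$, so that $h_b=s_1/s_m$. Let $E$ be the
vector representation of type $A_n$ or $D_n$, and put respectively
\[
I(x)=\frac{1-x^{2\hv-2}}{1-x^{2\hv}},\qquad
I(x)=\frac{1+x^{\hv-2}}{1+x^{\hv}} .
\]
On the highest component, $\sigma^+_{E,E}(x)$ is $\sigma_0^+$ times
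$\exp\sum_{\nu\geq1}(1-q^{2\nu})I(q^\nu)x^\nu/\nu$, as determined by
crossing symmetry \cite{FR}. With the R-matrices of \cite{J2} this gives
\[
\log\varphi(x)=-\sum_{\nu\geq1}
q^{-2\hv\nu}\big(1-q^{(2\hv+2)\nu}\big)I(q^\nu)\frac{x^\nu}{\nu},
\]
and then (\ref{gs}) gives
\[
\log h_b(z)=-\sum_{\nu\geq1}I(q^\nu)\,
\frac{q^{(2\hv+2)\nu}-p^\nu}{(1+q^{2\hv\nu})(1-p^\nu)}\,
\frac{z^{-2\nu}}{\nu}.
\]
In type $A_n$ this is
\[
h_b(z)=\frac{(pq^{2\hv-2}z^{-2};p,q^{4\hv})_\infty
(q^{2\hv+2}z^{-2};p,q^{4\hv})_\infty}
{(pz^{-2};p,q^{4\hv})_\infty(q^{4\hv}z^{-2};p,q^{4\hv})_\infty}.
\]
It coincides with the function $h(z)$ found by free fields in \cite{K1} at
$a=0$, where the factors containing $c$ cancel.

\section{Diagonalization}

In this section we solve (\ref{eigen}) for the weight (\ref{K}) of any
module $X$ satisfying (\ref{small}).

\subsection{Boundary state}

After completion, (\ref{coset}) is a direct product of copies of the
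modules $\wM_m(a)$. Hence
\begin{equation}\label{H}
{\cal H}_{\xi,\eta}=\Hom_B\big(X,\ \wM_{m-k}(\xi)\,\widehat\ot\,
\wM_k(\eta)\big),
\end{equation}
where the tensor product is completed with respect to total energy. We
write $|F\rangle$ for the state corresponding to a $B$-linear map $F$.
Apply (\ref{Phi}) to $F$ and take the top component in each factor
$M_m(b)$. By the definition of $J_b$ we obtain
\begin{equation}\label{bridge}
\pi\,(1\ot\phi_k(z))F=J(z)\,\Phi(z)|F\rangle .
\end{equation}
This is an identity of Laurent series in $z^{-1}$. All operators are
homogeneous, so each coefficient is a finite sum.

\begin{thm}\label{thm:B}
Let $\xi\in P_+^{m-k}$. Let $f$ be a nonzero element of
\[
\Hom_B(X,\wM_{m-k}(\xi))\simeq\Hom_{U_0}(X,L(\xi)).
\]
Then $|B_f\rangle=|f\ot j_k\rangle\in{\cal H}_{\xi,0}$ is a boundary
state:
\[
K(z)\Phi(z)|B_f\rangle=\Phi(z^{-1})|B_f\rangle .
\]
The map $f\mapsto|B_f\rangle$ is linear and injective.
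\end{thm}

\begin{proof}
The isomorphism is Lemma \ref{lem:top}(ii). The map
$F:x\mapsto f(x)\ot j_k$ is $B$-linear by (B1), and it determines $f$. We
have $(1\ot\phi_k(z))F=f\ot\phi_k(z)j_k$. By (\ref{vac}), each component of
this map is $s_k(z)$ times a Laurent polynomial invariant under
$z\to z^{-1}$. Since $J(z)$ is invertible near $z=\infty$, (\ref{bridge})
shows that $\Phi(z)|F\rangle$ converges and is meromorphic. It also gives
\[
s_k(z)^{-1}J(z)\Phi(z)|F\rangle
=s_k(z^{-1})^{-1}J(z^{-1})\Phi(z^{-1})|F\rangle .
\]
By (\ref{K}) this is the assertion.
\end{proof}

If $X$ restricts to $L(a)$, the theorem gives one boundary state, with
$\xi=a$. In type $A$ at level one this is the sector treated in
\cite{K1,K2}, with the same range $a\in P_+^{r-\hv-1}$. There the state is
a vector of a bosonic Fock space, while ours lies in the completed space
of states of the restricted model.

\subsection{Excited states}

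Let $E$ be any $k$-elementary module, and put
$Y=E_{\zeta_N}\ot\cdots\ot E_{\zeta_1}$. The type II operators of Lemma
\ref{lem:perfect} lead through special weights
$\eta_0=0,\eta_1,\dots,\eta_N$. They give the $B$-linear map
\[
G=\psi_k(\zeta_N)\cdots\psi_k(\zeta_1)j_k:Y\longrightarrow\wM_k(\eta_N),
\]
which is meromorphic in $\zeta=(\zeta_1,\dots,\zeta_N)$ by Proposition
\ref{prop:conv}. For a $B$-linear map $f:X\to\wM_{m-k}(\xi)\ot Y$ we set
\[
|f;\zeta\rangle=|(1\ot G)f\rangle\in{\cal H}_{\xi,\eta_N}.
\]
For example, we may take $f=\phi(\zeta_N)\cdots\phi(\zeta_1)f_0$. Here
$f_0$ is as in Theorem \ref{thm:B}, and the $\phi$ are type I operators of
level $m-k$ for $E$ along an admissible path ending at $\xi$. This amounts
to applying creation operators of the kind introduced in \cite{JMOh} to
$|B_{f_0}\rangle$.

\begin{thm}\label{thm:E}
Let $\zeta$ be generic. Then $f\mapsto|f;\zeta\rangle$ is injective, and
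for $f\neq0$ the vector $|f;\zeta\rangle$ is an eigenvector of $T_B(z)$
with eigenvalue
\[
t(z)=\prod_{j=1}^N
\frac{\tau_{\eta_{j-1}}(\zeta_j/z)}{\tau_{\eta_{j-1}}(\zeta_jz)} .
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:conv}, $\phi_k(z)G$ converges for large $|z|$ and
is meromorphic. By part (ii) of that proposition, we may move $\phi_k(z)$
to the right using (\ref{tau}), apply (\ref{vac}), and move
$\phi_k(z^{-1})$ back. This gives
\[
s_k(z)^{-1}\phi_k(z)G=t(z)\,s_k(z^{-1})^{-1}\phi_k(z^{-1})G .
\]
For $F=(1\ot G)f$ we have $(1\ot\phi_k(z))F=(1\ot\phi_k(z)G)f$. So
(\ref{bridge}) and (\ref{K}) give (\ref{eigen}), as in the proof of Theorem
\ref{thm:B}.

It remains to show that $G$ is injective. The leading term of $\pi G$ is a
composition of surjections $E\ot L(\eta_{j-1})\to L(\eta_j)$, so $G\neq0$.
For generic ratios $\zeta_i/\zeta_j$, the module $Y$ is irreducible over
$U$ \cite{KS}. It is then irreducible over the subalgebra generated by the
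$e_i$ and the Cartan elements \cite{HJ}. Replace $\zeta$ by $s\zeta$. Then
$s^{-1}\bb$ acts as $e_0+s^{-2}y$, which tends to $e_0$ as $s\to\infty$. By
Burnside's theorem, $U_0$ and $\bb$ generate ${\rm End}(Y)$ for all but
finitely many $s$. Thus $Y$ is irreducible over $B$ for generic $\zeta$,
and the nonzero $B$-linear map $G$ is injective.
\end{proof}

The types $E_8,F_4,G_2$ have no special node. To treat them one would need
Proposition \ref{prop:refl} for modules that are reducible over $U_0$.

\end{document}
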